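\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem{DEF}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\vn}{\mathrm{vNa}(\Gamma)}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\id}{\mathrm{e}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wk}[1]{\|#1\|_{\mathrm{w}}}
\newcommand{\tp}{\widetilde{\psi}}

\title{Weak frame bounds and quasi-greedy systems\\
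for unitary actions of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri, Hern\'andez and Parcet characterized the orbits of a countable group
$\Gamma$ that are Riesz bases or frames by two-sided bounds on an operator-valued
bracket. We show that these bounds already follow from weak-type estimates, and
in the Riesz case from quasi-greediness, when $\Gamma$ is amenable, or when
$\Gamma$ is arbitrary and the Gram matrix is bounded on $\ell_p$ for some $p<2$.
On every nonamenable group we construct quasi-greedy orbits that are neither
Riesz bases nor frames. The stronger characterization therefore holds for all
orbits exactly when $\Gamma$ is amenable. The construction also gives, on every
nonamenable group, a nonnegative convolution kernel of weak type $(2,2)$ that is
not of strong type $(2,2)$. This settles the case $p=2$ of a problem of Pytlik
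and Szwarc.
{\let\thefootnote\relax\footnotetext{\textit{2020 Mathematics Subject
Classification}: 42C15, 43A07, 43A15, 41A65, 46L52}}
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The stability of the integer translates of a function $\psi\in L^2(\R^d)$ is a
basic issue in the theory of shift invariant spaces, and it is decided by the
periodization of $|\widehat\psi|^2$. The same issue arises for any group action.
Let $T$ be a unitary representation of a countable discrete group $\Gamma$ on a
Hilbert space $\Hil$, and let $\langle\psi\rangle$ be the closed span of the orbit
$\{T(\gamma)\psi\}_{\gamma\in\Gamma}$. For $c$ in the space $\ell_0(\Gamma)$ of
finitely supported sequences, put
$$
U_\psi c=\sum_{\gamma\in\Gamma}c(\gamma)T(\gamma)\psi,
\qquad k_\psi(\gamma)=\langle\psi,T(\gamma)\psi\rangle .
$$
The role of the periodization is now played by the \emph{bracket} $[\psi,\psi]$.
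It is the element with Fourier coefficients $k_\psi$ in the $L^1$ space of the
group von Neumann algebra $\vn$, whenever there is such an element. The
representation is \emph{dual integrable} if all its matrix coefficients arise
from $L^1(\vn)$ in this way. For such representations, Barbieri, Hern\'andez and
Parcet \cite[Theorem A]{BHP15}, extending the abelian theory of \cite{HSWW10},
proved that the orbit is a Riesz basis for $\langle\psi\rangle$ with bounds
$0<A\le B<\infty$ if and only if
\begin{equation}\label{eq:R}
A\Id\le[\psi,\psi]\le B\Id ,
\end{equation}
and that it is a frame for $\langle\psi\rangle$ with these bounds if and only if
\begin{equation}\label{eq:F}
A\Proj_{[\psi,\psi]}\le[\psi,\psi]\le B\Proj_{[\psi,\psi]} .
\end{equation}
Here $\Proj_X$ is the orthogonal projection onto $(\Ker X)^\perp$. Barbieri,
Hern\'andez and Paternostro later identified the bracket with the Gramian
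\cite{BHP18}, and treated minimality and countable families of generators
\cite{BHP20}.

These characterizations of Riesz bases and frames ask for $\ell_2$ estimates on
all coefficient sequences. Do \eqref{eq:R} and \eqref{eq:F} follow from less, and
how does the answer depend on the group? To make the question precise we use the
weak $\ell_2$ norm
$$
\|c\|_{2,\infty}=\sup_{0<|E|<\infty}|E|^{-1/2}\sum_{\gamma\in E}|c(\gamma)|
\ \le\ \|c\|_2 .
$$

\begin{DEF}
The orbit of $\psi$ has the \emph{weak upper bound} $b$ if
$$
\|U_\psi c\|\le b\,|E|^{1/2}\qquad
\text{whenever $E$ is finite and }|c|\le\chi_E .
$$
It has the \emph{weak lower bound} $a>0$ on a space of sequences $V$ if
$$
a\,\|c\|_{2,\infty}\le\|U_\psi c\|\qquad\text{for all }c\in V .
$$
It is \emph{quasi-greedy} with constant $Q$ if
$\|U_\psi(\chi_Ec)\|\le Q\|U_\psi c\|$ for every $c\in\ell_0(\Gamma)$ and every
finite set $E$ that is \emph{greedy} for $c$, meaning that
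$|c(\gamma)|\ge|c(\gamma')|$ for all $\gamma\in E$ and $\gamma'\notin E$.
\end{DEF}

For a complete and total biorthogonal system, quasi-greediness amounts to the
convergence of expansions summed in decreasing order of the coefficients
\cite{Woj00,AABW21}. It implies both weak bounds, but it is strictly weaker than
the Riesz property, even in Hilbert spaces \cite{Woj00}. Nielsen and \v{S}iki\'c
\cite{NS08} proved that quasi-greedy systems of integer translates are
nevertheless Riesz bases. Nielsen \cite{Nielsen15} extended this, under an
additional mild hypothesis, to dual integrable representations of countable
abelian groups. We know of no result of this kind for nonabelian groups.

\begin{DEF}
The vector $\psi$ is \emph{localized} if $c\mapsto c*k_\psi$ is bounded on
$\ell_p(\Gamma)$ for some $1\le p<2$. This holds, for instance, when
$k_\psi\in\ell_1(\Gamma)$.
\end{DEF}

Our first result strengthens the characterizations \eqref{eq:R} and \eqref{eq:F}.
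Dual integrability is not assumed: the existence of the bracket is part of each
assertion that mentions it.

\begin{TheoA}
Let $T$ be a unitary representation of a countable group $\Gamma$ on $\Hil$, and
let $0\ne\psi\in\Hil$. Suppose that $\Gamma$ is amenable or that $\psi$ is
localized.
\begin{description}
\item[i)] The orbit has a weak upper bound if and only if
$[\psi,\psi]\le B\Id$ for some $B$. In that case $U_\psi$ extends to a bounded
operator on $\ell_2(\Gamma)$.
\item[ii)] The following are equivalent:
\begin{itemize}
\item[a)] \eqref{eq:R} holds for some $0<A\le B<\infty$;
\item[b)] the orbit is a Riesz basis for $\langle\psi\rangle$;
\item[c)] the orbit is quasi-greedy;
\item[d)] the orbit has a weak upper bound, and a weak lower bound on
$\ell_0(\Gamma)$.
\end{itemize}
\item[iii)] The following are equivalent:
\begin{itemize}
\item[a)] \eqref{eq:F} holds for some $0<A\le B<\infty$;
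\item[b)] the orbit is a frame for $\langle\psi\rangle$;
\item[c)] the orbit has a weak upper bound, and a weak lower bound on
$(\Ker U_\psi)^\perp\subset\ell_2(\Gamma)$.
\end{itemize}
\end{description}
If $\Gamma$ is amenable and the weak bounds are $a$ and $b$, one can take
$A=\frac{\pi}{4}a^2$ and $B=\frac{4}{\pi}b^2$.
\end{TheoA}

The equivalences between a) and b) are those of \cite{BHP15,BHP18}. The amenable
case of the others adapts a theorem of Cowling \cite[Theorem 5.4]{Cowling78},
according to which convolution operators of weak type $(2,2)$ on an amenable
group are of strong type $(2,2)$. The localized case needs a different argument.

The main work of this paper is to show that every part of Theorem A fails, on
every nonamenable group, once localization is dropped. We write $\lambda$ for the
left regular representation, which is dual integrable.

\begin{TheoB}
Let $\Gamma$ be a countable nonamenable group and let $\varepsilon>0$. There are
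$\psi,\tp\in\ell_2(\Gamma)$ whose orbits under $\lambda$ are complete in
$\ell_2(\Gamma)$, biorthogonal to each other, and have the following properties.
\begin{description}
\item[i)] The orbit of $\psi$ is quasi-greedy with constant $1+\varepsilon$. It
has the weak upper bound $1+\varepsilon$ and the weak lower bound $1$ on
$\ell_0(\Gamma)$. Yet $[\psi,\psi]$ is unbounded.
\item[ii)] The orbit of $\tp$ is quasi-greedy. It has the weak upper bound $1$
and the weak lower bound $(1+\varepsilon)^{-1}$ on $\ell_2(\Gamma)$. Yet
$[\tp,\tp]$, which is an injective contraction, is not bounded below.
\item[iii)] The function $k_\psi$ is nonnegative and
$\|k_\psi*v\|_{2,\infty}\le(1+\varepsilon)\|v\|_2$ for all $v\in\ell_2(\Gamma)$.
\end{description}
In particular, neither orbit is a Riesz basis or a frame.
\end{TheoB}

Szwarc \cite{Szwarc83} found nonnegative kernels on nonabelian free groups that
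are of weak type $(2,2)$ but not of strong type $(2,2)$. Pytlik and Szwarc
\cite[Introduction]{PS08} posed the problem of whether this result, and its
analogue for $1<p<2$, hold on every discrete nonamenable group. Theorem B answers
the question for $p=2$; we do not address the other exponents. Combining the two
theorems with Cowling's, we obtain the following.

\begin{CorC}
For a countable group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[a)] $\Gamma$ is amenable;
\item[b)] every nonzero quasi-greedy orbit of a unitary representation of
$\Gamma$ is a Riesz basis for its closed span;
\item[c)] every convolution operator of weak type $(2,2)$ on $\Gamma$ is bounded
on $\ell_2(\Gamma)$;
\item[d)] the same as c), for nonnegative kernels only.
\end{itemize}
\end{CorC}

Here are some settings in which these results apply.
\begin{itemize}
\item \textbf{Shift invariance in $L^2(\G)$.} For a countable discrete subgroup
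$\Gamma$ of a locally compact group $\G$, all quasi-greedy systems of
$\Gamma$-translates of a nonzero function are Riesz sequences if and only if
$\Gamma$ is amenable. Compactly supported generators are covered by Theorem A for
every $\Gamma$.
\item \textbf{Semidirect products.} Crystallographic groups are amenable, as are
all extensions of solvable groups by finite ones. Theorem A applies to all their
orbits.
\item \textbf{Gabor systems.} The amenable case extends to projective
representations with finitely many generators, and so to Gabor systems over
arbitrary lattices.
\end{itemize}

Section \ref{sec:prelim} collects known facts on brackets and weak bounds.
Theorem A is proved in Section \ref{sec:A} and Theorem B in Section \ref{sec:B}.
The two proofs are independent of each other. Section \ref{sec:ex} contains the
examples.

\section{Brackets and weak-type estimates}\label{sec:prelim}

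\subsection{The bracket and the Gramian}

We write $(f*g)(x)=\sum_yf(y)g(y^{-1}x)$ and $\lambda(f)v=f*v$. The algebra $\vn$
consists of the bounded left convolution operators on $\ell_2(\Gamma)$. It carries
the faithful trace $\tau(X)=\langle X\delta_\id,\delta_\id\rangle$, and the Fourier
coefficients of $X\in L^1(\vn)$ are $\widehat X(\gamma)=\tau(X\lambda(\gamma)^*)$.
They determine $X$, and $X\mapsto\widehat X$ is unitary from $L^2(\vn)$ onto
$\ell_2(\Gamma)$. If $X,Y\in L^2(\vn)$, then
\begin{equation}\label{eq:regular}
\langle\widehat X,\lambda(\gamma)\widehat Y\rangle
=\tau\big(XY^*\lambda(\gamma)^*\big),
\qquad\text{that is,}\qquad[\widehat X,\widehat Y]=XY^* .
\end{equation}
These facts are in \cite[Section 2 and Lemma 3.1]{BHP15}.

Let $Jc(x)=\overline{c(x^{-1})}$. This antiunitary involution preserves the
distribution of $|c|$, and $J(c*k_\psi)=k_\psi*Jc$. Expanding the square gives
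\begin{equation}\label{eq:gram}
\|U_\psi c\|^2=\langle c*k_\psi,c\rangle=\langle k_\psi*Jc,Jc\rangle,
\qquad c\in\ell_0(\Gamma).
\end{equation}
So $U_\psi$ is bounded on $\ell_2(\Gamma)$ if and only if the bracket exists and
is bounded, and in that case
\begin{equation}\label{eq:JGJ}
[\psi,\psi]=JGJ,\qquad G=U_\psi^*U_\psi .
\end{equation}
A family in a Hilbert space is a Riesz sequence with bounds $A,B$ if and only if
its Gramian satisfies $A\Id\le G\le B\Id$. It is a frame sequence with these
bounds if and only if $A\Proj_G\le G\le B\Proj_G$; see \cite[Section 3]{BHP18}.
By \eqref{eq:JGJ}, the characterizations \eqref{eq:R} and \eqref{eq:F} thus hold
for every unitary representation.

\subsection{Weak bounds and quasi-greedy systems}

Let $c_1^*\ge c_2^*\ge\dots$ be the decreasing rearrangement of $|c|$. Then
\begin{equation}\label{eq:rearr}
\sup_n\sqrt n\,c_n^*\le\|c\|_{2,\infty}\le2\sup_n\sqrt n\,c_n^* .
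\end{equation}
Since $\sum_E|f|=\sup\{|\langle f,c\rangle|:|c|\le\chi_E\}$, the weak upper bound
$b$ is equivalent to
\begin{equation}\label{eq:weakbessel}
\big\|\{\langle\varphi,T(\gamma)\psi\rangle\}_\gamma\big\|_{2,\infty}
\le b\,\|\varphi\|,\qquad\varphi\in\Hil .
\end{equation}
For a bounded operator $W$ on $\ell_2$, let $\|W\|$ be its operator norm and let
$\wk{W}$ be its norm from $\ell_2$ to $\ell_{2,\infty}$. The same duality shows
that
\begin{equation}\label{eq:flat}
\|W^*c\|_2\le\wk{W}\,|E|^{1/2}\qquad\text{whenever }|c|\le\chi_E .
\end{equation}

The next lemma is due to Wojtaszczyk \cite{Woj00}. We include its short proof,
which does not use the group structure.

\begin{lem}\label{lem:woj}
A family of unit vectors that is quasi-greedy with constant $Q$ has the weak
upper bound $2Q$, and the weak lower bound $1/(8Q^2)$ on finitely supported
sequences.
\end{lem}

\begin{proof}
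Let $U$ be the synthesis map, and suppose first that $|c|=\chi_E$. Every subset of
$E$ is greedy for $c$. Hence $\|U(\epsilon c)\|\le2Q\|Uc\|$ for all signs
$\epsilon\in\{-1,1\}^E$, and likewise $\|Uc\|\le2Q\|U(\epsilon c)\|$. The average
of $\|U(\epsilon c)\|^2$ over $\epsilon$ is $|E|$, so
\begin{equation}\label{eq:superdem}
(2Q)^{-1}|E|^{1/2}\le\|Uc\|\le2Q|E|^{1/2}.
\end{equation}
The weak upper bound follows by convexity.

Now let $c$ be finitely supported, with $c_n^*>0$. Choose greedy sets
$E_1\subset\dots\subset E_n$ with $|E_j|=j$, and put $t_j=c_n^*/c_j^*$. These
numbers increase to $t_n=1$, and
$$
c_n^*\,\frac{c}{|c|}\,\chi_{E_n}
=\chi_{E_n}c-\sum_{j<n}(t_{j+1}-t_j)\,\chi_{E_j}c .
$$
Applying $U$ and \eqref{eq:superdem} gives $\sqrt n\,c_n^*\le4Q^2\|Uc\|$. We
conclude by \eqref{eq:rearr}.
\end{proof}

\section{From weak bounds to bounds on the bracket}\label{sec:A}

\subsection{Amenable groups}

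The following is a version of Cowling's theorem \cite{Cowling78}, formulated so
that it yields lower bounds as well as upper bounds. A related phenomenon for
finite Cayley graphs is treated in \cite{CZ17}.

\begin{lem}\label{lem:transfer}
Let $\Gamma$ be amenable, and let $\{L_g\}_{g\in\Gamma}$ be linear isometries of a
complex inner product space $D$. Let $S:D\to\C^\Gamma$ be a linear map such that
$|SL_g\xi(x)|=|S\xi(g^{-1}x)|$ for all $g,x,\xi$. If
$\|S\xi\|_{2,\infty}\le C\|\xi\|$ on $D$, then
$\|S\xi\|_2\le\frac{2}{\sqrt\pi}C\|\xi\|$ on $D$.
\end{lem}

\begin{proof}
Fix $\xi\in D$ and nonempty finite sets $\Sigma,E\subset\Gamma$, and put
$F=E\Sigma^{-1}$. Let
$$
\Xi=\sum_{g\in F}z_gL_g\xi ,
$$
where the $z_g$ are independent standard complex Gaussian variables. Then
$\E\|\Xi\|^2=|F|\,\|\xi\|^2$. For $x\in E$, the variable $S\Xi(x)$ is complex
Gaussian with variance
$\sum_{g\in F}|S\xi(g^{-1}x)|^2\ge\|\chi_\Sigma S\xi\|_2^2$. As
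$\E|z_g|=\sqrt\pi/2$, we get
$$
\frac{\sqrt\pi}{2}|E|^{1/2}\|\chi_\Sigma S\xi\|_2
\le\E\,|E|^{-1/2}\sum_{x\in E}|S\Xi(x)|\le C\,|F|^{1/2}\|\xi\| .
$$
By the F{\o}lner condition, $E$ can be chosen with $|F|/|E|$ arbitrarily close to
$1$. It remains to let $\Sigma$ increase to $\Gamma$.
\end{proof}

\subsection{Localized generators}

In this subsection the index set is any countable set, and $1<p<2$ is fixed. We
first show that weak and strong norms differ by at most a logarithm of the
$\ell_p$ norm. The dyadic argument is in the spirit of the converse to the
expander mixing lemma of Bilu and Linial \cite{BL06}.

\begin{lem}\label{lem:log}
There is a constant $C_p$ with the following property. If $W$ is selfadjoint on
$\ell_2$, with $\|W\|=1$ and $\|W\|_{\ell_p\to\ell_p}\le M$, where $M\ge1$, then
$$
1\le C_p\log(2M)\,\wk{W}^2 .
$$
\end{lem}

\begin{proof}
Let $v$ be a finitely supported unit vector. For $j\in\Z$ put
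$$
E_j=\{2^j\le|v|<2^{j+1}\},\qquad v_j=\chi_{E_j}v,\qquad m_j=4^j|E_j| ,
$$
so that $\sum_jm_j\le1$. By \eqref{eq:flat}, $\|Wv_j\|_2\le2\wk{W}\sqrt{m_j}$.
Therefore
$$
|\langle Wv_i,Wv_j\rangle|\le2\wk{W}^2(m_i+m_j).
$$
Let $\alpha=2/p-1=1-2/p'>0$. For $i\ge j$ we also have
$$
|\langle Wv_i,Wv_j\rangle|\le M^2\|v_i\|_p\|v_j\|_{p'}
\le4M^22^{-\alpha(i-j)}m_i^{1/p}m_j^{1/p'}
\le4M^22^{-\alpha|i-j|}(m_i+m_j),
$$
and the last bound holds for $i<j$ by symmetry. Use the first estimate when
$|i-j|\le L$ and the second otherwise. This gives
$$
\|Wv\|_2^2\le4(2L+1)\wk{W}^2+\frac{16M^22^{-\alpha L}}{2^\alpha-1}.
$$
The last term is at most $1/2$ for a positive integer $L$ that is bounded by a
multiple of $\log(2M)$ depending only on $p$. Now take the supremum over $v$.
\end{proof}

We apply the lemma to a polynomial in the Gramian. As in Carne's method
\cite{Carne85}, Chebyshev polynomials resolve the spectrum at distance $N^{-2}$
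from its edge with a degree of order only $N$.

\begin{prop}\label{prop:gap}
Let $G$ be a positive operator on $\ell_2$ that is also bounded on $\ell_p$.
Suppose that, for some $a>0$,
$$
a\|c\|_{2,\infty}\le\|G^{1/2}c\|_2\qquad\text{for all $c$ in the range of $G$}.
$$
Then $G\ge A\Proj_G$ for some $A>0$.
\end{prop}

\begin{proof}
Rescale so that $\|G\|_{\ell_p\to\ell_p}\le1$. By duality and interpolation, the
spectrum of $G$ then lies in $[0,1]$. Suppose that it contains $t=\sin^2\theta$,
with $0<\theta\le1/4$. It suffices to bound $\theta$ from below.

Let $N$ be the largest odd integer with $N\theta\le\pi/2$, so that $N\theta>1$.
There is an odd polynomial $H$, equal up to sign to the $N$th Chebyshev
polynomial, with $H(\sin u)=\sin Nu$. By the Chebyshev recurrence, the absolute
values of its coefficients add up to at most $3^N$. Define a polynomial $P$ by
$$
P(x^2)=\frac{H(x)^3}{Nx}.
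$$
Then $P(0)=0$, the absolute values of the coefficients of $P$ add up to at most
$27^N$, and
$$
\sup_{0\le s\le1}\sqrt s\,|P(s)|\le\frac1N,\qquad
P(t)\ge\frac{\sin^3(N\theta)}{N\theta}\ge\frac2\pi\sin^31>\frac13 .
$$
In particular $\|P(G)\|>1/3$. The selfadjoint operator $W=P(G)/\|P(G)\|$ has norm
one on $\ell_2$ and norm at most $3\cdot27^N$ on $\ell_p$. Its range lies in that
of $G$, so
$$
a\wk{W}\le\|G^{1/2}W\|\le3/N .
$$
Since $\log(6\cdot27^N)\le6N$, Lemma \ref{lem:log} gives $1\le54\,C_p/(a^2N)$.
Hence $\theta>1/N\ge a^2/(54\,C_p)$.
\end{proof}

\subsection{Proof of Theorem A}

If $\psi$ is localized, then $c\mapsto c*k_\psi$ has a Hermitian matrix and is
bounded on some $\ell_p$ with $p<2$. It is then bounded on $\ell_{p'}$ and on all
the intermediate spaces. So we may assume that $1<p<2$, and $U_\psi$ is bounded
on $\ell_2(\Gamma)$.

\begin{proof}[Proof of Theorem A, i.]
If $[\psi,\psi]\le B\Id$, then $\sqrt B$ is a weak upper bound by \eqref{eq:gram}.
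The converse has just been noted in the localized case. If $\Gamma$ is amenable,
apply Lemma \ref{lem:transfer} with $D=\Hil$, $L_g=T(g)$ and
$S\varphi(\gamma)=\langle\varphi,T(\gamma)\psi\rangle$. Its hypothesis is
\eqref{eq:weakbessel}, and its conclusion says that
$\|U_\psi\|^2\le\frac4\pi b^2$. Now use \eqref{eq:JGJ}.
\end{proof}

\begin{proof}[Proof of Theorem A, iii.]
We saw in Section \ref{sec:prelim} that a) and b) are equivalent. If a) holds, then
$\|U_\psi c\|\ge\sqrt A\|c\|_2\ge\sqrt A\|c\|_{2,\infty}$ on $(\Ker U_\psi)^\perp$,
and c) follows.

Assume c). By part i), $G=U_\psi^*U_\psi$ is bounded, and by \eqref{eq:JGJ} we
only have to prove that $G\ge A\Proj_G$. In the localized case this is Proposition
\ref{prop:gap}, because $\|G^{1/2}c\|_2=\|U_\psi c\|$ and the range of $G$ lies in
$(\Ker U_\psi)^\perp$.

In the amenable case, the identity $U_\psi\lambda(g)=T(g)U_\psi$ shows that
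$D=(\Ker U_\psi)^\perp$ is invariant under $\lambda$. It also shows that each
$L_g=\lambda(g)$ is an isometry for the norm $c\mapsto\|U_\psi c\|$ on $D$. Lemma
\ref{lem:transfer}, with $Sc=c$ and $C=1/a$, yields
$\|U_\psi c\|^2\ge\frac\pi4a^2\|c\|_2^2$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem A, ii.]
Again a) and b) are equivalent. A Riesz basis with bounds $A,B$ is quasi-greedy
with constant $\sqrt{B/A}$, and c) implies d) by Lemma \ref{lem:woj}. Assume d).
Then $U_\psi$ is bounded by part i), so the weak lower bound extends by continuity
to all of $\ell_2(\Gamma)$. Hence $\Ker U_\psi=\{0\}$, and part iii) gives
\eqref{eq:F} with $\Proj_{[\psi,\psi]}=\Id$.
\end{proof}

\section{Nonamenable groups}\label{sec:B}

The construction takes place in the cone
$$
\Pos=\{\lambda(f):f\in\ell_0(\Gamma),\ f\ge0\},
$$
which is closed under sums, products and adjoints. Membership in $\Pos$ should not
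be confused with operator positivity, for which we keep the notation $X\ge0$. For
$X=\lambda(f)\in\Pos$ we write $|X|_1=\sum_\gamma f(\gamma)$. This number bounds
the norm of $X$ on $\ell_1$ and on $\ell_{2,\infty}$. The pointwise inequality
$|Xv|\le X|v|$ has three consequences.
\begin{itemize}
\item[(P1)] For $X\in\Pos$, both $\|X\|$ and $\wk{X}$ can be computed on
nonnegative vectors.
\item[(P2)] If $X,Y\in\Pos$, then $\|X\|\le\|X+Y\|$.
\item[(P3)] If $X=X^*\in\Pos$, then
$\|X\|=\sup_{\|v\|_2=1}\langle Xv,v\rangle$.
\end{itemize}

\subsection{Almost disjoint translates}

Nonamenability says that each vector is almost orthogonal to most of its
translates. Which translates are good depends on the vector. The next lemma lets
us make a single choice for all vectors in the range of one operator in $\Pos$.
It is an order-preserving counterpart of the excision of states of Akemann,
Anderson and Pedersen \cite{AAP86}.

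\begin{lem}\label{lem:excise}
Let $Y_1,\dots,Y_k\in\Pos$ be selfadjoint, let $p_1,\dots,p_k\ge0$, and let
$\eta>0$. There is a selfadjoint $R\in\Pos$ with $\|R\|=1$ and
$$
\sum_jp_j\|RY_jR\|\le\Big\|\sum_jp_jY_j\Big\|+\eta .
$$
\end{lem}

\begin{proof}
For $t\in(0,1)^k$ put
$$
X_t=\Big(1+\sum_j\|Y_j\|\Big)\Id+\sum_jt_jY_j,\qquad\Phi(t)=\|X_t\| .
$$
Then $X_t\in\Pos$ and $X_t\ge\Id$. The function $\Phi$ is convex, hence
differentiable almost everywhere. Fix a point $t$ of differentiability, and let
$R_n=(X_t/\Phi(t))^n$. This is a selfadjoint element of $\Pos$ of norm one, and
$$
\delta_n:=\|R_n(\Phi(t)\Id-X_t)R_n\|\le\Phi(t)\max_{0\le s\le1}s^{2n}(1-s)
\longrightarrow0 .
$$

Let $e_j$ be the $j$th coordinate vector. For small $h>0$ we have
$X_t+hY_j\le\Phi(t+he_j)\Id$, which we rewrite as
$$
hY_j\le\big(\Phi(t+he_j)-\Phi(t)\big)\Id+\big(\Phi(t)\Id-X_t\big).
$$
The scalar $\Phi(t+he_j)-\Phi(t)$ is nonnegative by (P2). Multiply on both sides
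by $R_n$, and apply (P3) to $R_nY_jR_n$. We obtain
$$
h\|R_nY_jR_n\|\le\Phi(t+he_j)-\Phi(t)+\delta_n .
$$
Letting first $n\to\infty$ and then $h\to0$ gives
$\limsup_n\|R_nY_jR_n\|\le\partial_j\Phi(t)$. Finally, with $p=(p_1,\dots,p_k)$,
differentiability and the triangle inequality give
$$
\sum_jp_j\partial_j\Phi(t)=\lim_{h\to0^+}\frac{\Phi(t+hp)-\Phi(t)}{h}
\le\Big\|\sum_jp_jY_j\Big\| .
$$
So $R=R_n$ works for $n$ large.
\end{proof}

From now on $\Gamma$ is nonamenable. This is used only through the following
lemma.

\begin{lem}\label{lem:disjoint}
For every $N\ge2$ there are $g_1,\dots,g_N\in\Gamma$ and $R\in\Pos$ with
$\|R\|=1$ such that
$$
\sum_{i\ne j}\big\langle\lambda(g_i)Rv,\lambda(g_j)Rv\big\rangle\le\|v\|_2^2,
\qquad v\in\ell_2(\Gamma).
$$
\end{lem}

\begin{proof}
By Kesten's theorem \cite{Kesten59}, some finitely supported probability measure
on $\Gamma$ has a convolution operator of norm less than $1$. A suitable
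convolution power $\mu$ of it satisfies $\|\lambda(\mu)\|\le1/(2N)$. For
$\mathbf g=(g_1,\dots,g_N)\in(\supp\mu)^N$ put
$$
p_{\mathbf g}=\prod_i\mu(g_i),\qquad
Y_{\mathbf g}=\sum_{i\ne j}\lambda(g_j^{-1}g_i).
$$
Each $Y_{\mathbf g}$ is a selfadjoint element of $\Pos$, and the $p_{\mathbf g}$
add up to $1$. Moreover
$$
\sum_{\mathbf g}p_{\mathbf g}Y_{\mathbf g}=N(N-1)\,\lambda(\mu)^*\lambda(\mu)
$$
has norm at most $1/4$. Lemma \ref{lem:excise} with $\eta=1/2$ provides $R$ with
$\sum_{\mathbf g}p_{\mathbf g}\|RY_{\mathbf g}R\|\le1$. Thus
$\|RY_{\mathbf g}R\|\le1$ for some $\mathbf g$, which gives the claim.
\end{proof}

\subsection{Operators of small weak norm}

We now give these translates the weights $i^{-1/2}$, which are in weak $\ell_2$ but
not in $\ell_2$. The same weights underlie the conditional quasi-greedy basis of
Konyagin and Temlyakov \cite{KT99}.

\begin{prop}\label{prop:small}
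For every $\omega>0$ there is $V\in\Pos$ with $\|V\|=1$ and $\wk{V}\le\omega$.
\end{prop}

\begin{proof}
Take $g_1,\dots,g_N$ and $R$ from Lemma \ref{lem:disjoint}, and let
$$
V_N=\sum_{i=1}^Ni^{-1/2}\lambda(g_i)R\in\Pos .
$$
It is enough to show that $\|V_N\|^2\ge\log N$ and $\wk{V_N}\le3$. Let $v$ be a
nonnegative unit vector, and put $u=Rv$ and $u_i=i^{-1/2}\lambda(g_i)u$. These
functions are nonnegative, so
$$
\|V_Nv\|_2^2\ge\sum_i\|u_i\|_2^2\ge(\log N)\|Rv\|_2^2 .
$$
By (P1) applied to $R$, this proves the first inequality.

For the second, let $\sigma=V_Nv=\sum_iu_i$ and $m=\max_iu_i$. For $s>0$,
$$
|\{m\ge s\}|\le\sum_i|\{x:u(x)^2\ge is^2\}|\le s^{-2}\sum_xu(x)^2\le s^{-2}.
$$
Hence $m_n^*\le n^{-1/2}$, and $\|m\|_{2,\infty}\le2$ by \eqref{eq:rearr}. Since
$\sum_iu_i^2\le m\sigma$, we have the pointwise bound
$$
(\sigma-m)^2\le\sigma(\sigma-m)\le\sum_{i\ne j}u_iu_j
\le\sum_{i\ne j}\big(\lambda(g_i)u\big)\big(\lambda(g_j)u\big).
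$$
Summing over $\Gamma$ and using Lemma \ref{lem:disjoint} gives
$\|\sigma-m\|_2\le1$. Therefore $\|V_Nv\|_{2,\infty}\le3$.
\end{proof}

To control greedy sums we shall add up infinitely many such operators, all of norm
one, and we need the sum to be unbounded. So each new operator has to be large
where the previous ones are.

\begin{prop}\label{prop:stack}
Let $0\ne Z\in\Pos$ satisfy $Z\ge0$, and let $\omega>0$. There is $W\in\Pos$ with
$$
\|W\|=1,\qquad\wk{W}\le\omega,\qquad\|Z+WW^*\|\ge\|Z\|+\tfrac12 .
$$
\end{prop}

\begin{proof}
Let $X=Z/\|Z\|$, fix $0<\eta<1$ with $4\eta\|Z\|\le1$, and let $\Pi$ be the
spectral projection of $X$ for the interval $[0,1-\eta]$. We have
$$
\tau(X^n)\ge(1-\eta/2)^n\,\tau\big(\chi_{(1-\eta/2,1]}(X)\big).
$$
The last trace is positive, because $\tau$ is faithful and $1$ is in the spectrum
of $X$. We can therefore fix $n$ with $(1-\eta)^n\le\sqrt\eta\,\tau(X^n)$.

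By Proposition \ref{prop:small}, choose $V\in\Pos$ with $\|V\|=1$ and
$\wk{V}\le\omega\,\tau(X^n)/|X^n|_1$. Since $X^n-\tau(X^n)\Id\in\Pos$, property
(P2) gives $\|X^nV\|\ge\tau(X^n)$. Then $W=X^nV/\|X^nV\|$ belongs to $\Pos$ and
satisfies
$$
\|W\|=1,\qquad\wk{W}\le\omega,\qquad
\|\Pi W\|\le\frac{(1-\eta)^n}{\tau(X^n)}\le\sqrt\eta .
$$
Let $v$ be a unit vector and $y=Wv$. Then $\|y\|_2\le1$,
$\|\Pi y\|_2^2\le\eta$, and $\|W^*y\|_2\ge\langle W^*y,v\rangle=\|y\|_2^2$. Hence
$$
\|Z+WW^*\|\ge\langle Zy,y\rangle+\|W^*y\|_2^2
\ge(1-\eta)\|Z\|\big(\|y\|_2^2-\eta\big)+\|y\|_2^4 .
$$
Choosing $v$ so that $\|y\|_2\to1$, we conclude that
$\|Z+WW^*\|\ge(1-\eta)^2\|Z\|+1\ge\|Z\|+\frac12$.
\end{proof}

\subsection{Proof of Theorem B}

Put $Z_0=\Id$ and $t_0=1$. Given $Z_{m-1}$ and $t_{m-1}$, apply Proposition
\ref{prop:stack} to $Z_{m-1}$ with $\omega=2^{-m}/t_{m-1}$, and call the resulting
operator $W_m$. Then set
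$$
K_m=W_mW_m^*,\qquad Z_m=Z_{m-1}+K_m,\qquad
t_m=\max\big(2t_{m-1},\,2^m|K_m|_1\big).
$$
Thus, for all $m\ge1$,
\begin{equation}\label{eq:choice}
\|W_m\|=1,\qquad\wk{W_m}\le\frac{2^{-m}}{t_{m-1}},\qquad
|K_m|_1\le2^{-m}t_m,\qquad\|Z_m\|\ge1+\frac m2 .
\end{equation}
Although $\sum_mK_m$ is unbounded, it couples the large values of a sequence to
its small values in a bounded way. The reason is that, up to summable errors,
$K_m$ only sees values whose ratio to the threshold, or its inverse, lies between
$t_{m-1}$ and $t_m$.

\begin{lem}\label{lem:cross}
Let $u,v\in\ell_0(\Gamma)$ be nonnegative, with $u\ge1$ on its support and
$v\le1$. Then
$$
\sum_{m\ge1}\langle K_mu,v\rangle\le4\big(\|u\|_2^2+\|v\|_2^2\big).
$$
\end{lem}

\begin{proof}
Fix $m$. Write $u=u'+u_m+u''$, where the three terms are the restrictions of $u$ to
$$
\{u\le t_{m-1}\},\qquad\{t_{m-1}<u\le t_m\},\qquad\{u>t_m\}.
$$
Similarly, write $v=v'+v_m+v''$, using the sets
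$$
\{v\ge1/t_{m-1}\},\qquad\{1/t_m\le v<1/t_{m-1}\},\qquad\{v<1/t_m\}.
$$
We have $u'\le t_{m-1}$ and $|\supp u'|\le\|u\|_2^2$. We also have $v'\le1$ and
$|\supp v'|\le t_{m-1}^2\|v\|_2^2$. By \eqref{eq:flat} and \eqref{eq:choice},
$$
\|W_m^*u'\|_2\le2^{-m}\|u\|_2,\qquad\|W_m^*v'\|_2\le2^{-m}\|v\|_2 .
$$
So $\langle K_mu',v\rangle$ and $\langle K_mu_m,v'\rangle$ are each at most
$2^{-m}\|u\|_2\|v\|_2$.

Next, $\|u''\|_1\le\|u\|_2^2/t_m$ and $\|u_m\|_1\le\|u\|_2^2$. Therefore
\begin{align*}
\langle K_mu'',v\rangle&\le|K_m|_1\|u''\|_1\|v\|_\infty\le2^{-m}\|u\|_2^2,\\
\langle K_mu_m,v''\rangle&\le|K_m|_1\|u_m\|_1\|v''\|_\infty\le2^{-m}\|u\|_2^2 .
\end{align*}
The only remaining term is $\langle K_mu_m,v_m\rangle\le\|u_m\|_2\|v_m\|_2$.
Altogether,
$$
\langle K_mu,v\rangle\le\|u_m\|_2\|v_m\|_2
+2^{1-m}\big(\|u\|_2\|v\|_2+\|u\|_2^2\big).
$$
As $m$ varies, the $u_m$ have disjoint supports, and so do the $v_m$. By the
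Cauchy--Schwarz inequality, the sum over $m$ is at most
$3\|u\|_2\|v\|_2+2\|u\|_2^2$, which implies the claim.
\end{proof}

We can now define the generators. Let $\delta=\varepsilon/4$. By \eqref{eq:flat},
$\tau(K_m)=\|W_m^*\delta_\id\|_2^2\le4^{-m}$. So the series
$$
\Omega=\Id+\delta\sum_{m\ge1}K_m
$$
converges in $L^1(\vn)$, and $\Omega\ge\Id$. Consequently
$\Omega^{1/2}\in L^2(\vn)$, and $\Omega^{-1/2}$ is an injective contraction in
$\vn$. Let $\psi$ and $\tp$ be the sequences of Fourier coefficients of
$\Omega^{1/2}$ and $\Omega^{-1/2}$. By \eqref{eq:regular},
$$
[\psi,\psi]=\Omega,\qquad[\tp,\tp]=\Omega^{-1},\qquad[\tp,\psi]=\Id .
$$
The last identity says that the two orbits are biorthogonal. If $X\in L^2(\vn)$ and
$\widehat X$ is orthogonal to one of the orbits, then $X\Omega^{1/2}=0$ or
$X\Omega^{-1/2}=0$, so $X=0$. Hence both orbits are complete.

\begin{proof}[Proof of Theorem B, i.]
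By \eqref{eq:gram}, $\|U_\psi c\|^2=q(Jc)$, where
$$
q(c)=\|c\|_2^2+\delta\sum_m\langle K_mc,c\rangle
=\|c\|_2^2+\delta\sum_m\|W_m^*c\|_2^2 .
$$
The involution $J$ preserves the distribution of $|c|$ and carries greedy sums to
greedy sums, so we may argue with $q$.

The inequality $q(c)\ge\|c\|_2^2$ gives the weak lower bound $1$. If
$|c|\le\chi_E$, then $q(c)\le(1+\delta)|E|$ by \eqref{eq:flat} and
\eqref{eq:choice}, which gives the weak upper bound. On the other hand,
$q(c)\ge\delta\langle(Z_m-\Id)c,c\rangle$ for every $m$, and $\|Z_m\|\to\infty$.
Hence $\Omega$ is unbounded.

Let $E$ be a nonempty greedy set for $c\in\ell_0(\Gamma)$, and put $c_1=\chi_Ec$
and $c_2=c-c_1$. If $\min_E|c|=0$, then $c_1=c$ and there is nothing to prove.
Otherwise, rescale so that $\min_E|c|=1$. Lemma \ref{lem:cross} applies to
$u=|c_1|$ and $v=|c_2|$. Since $c_1\perp c_2$, it gives
$$
|q(c)-q(c_1)-q(c_2)|\le2\delta\sum_m\langle K_m|c_1|,|c_2|\rangle
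\le8\delta\|c\|_2^2\le2\varepsilon\,q(c).
$$
Thus $q(c_1)\le(1+2\varepsilon)q(c)\le(1+\varepsilon)^2q(c)$.
\end{proof}

\begin{proof}[Proof of Theorem B, ii.]
The operator $\Omega^{-1}$ is an injective contraction, and it is not bounded below
because $\Omega$ is unbounded. In particular $\|U_{\tp}\|\le1$, which gives the
weak upper bound. By biorthogonality,
\begin{equation}\label{eq:biorth}
\langle U_{\tp}c,U_\psi d\rangle=\langle c,d\rangle,
\qquad c\in\ell_2(\Gamma),\ d\in\ell_0(\Gamma).
\end{equation}
Taking the supremum over $|d|\le\chi_E$ and using part i), we get
\begin{equation}\label{eq:duallower}
\|c\|_{2,\infty}\le(1+\varepsilon)\|U_{\tp}c\| .
\end{equation}

For quasi-greediness we follow the duality argument of Dilworth, Kalton, Kutzarova
and Temlyakov \cite{DKKT03}. Let $c,d\in\ell_0(\Gamma)$. Let $E$ be greedy for $c$,
with $|E|=n\ge1$, and choose $F$ greedy for $d$, with $|F|=n$. Then
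$$
\langle\chi_Ec,d\rangle=\langle c,\chi_Fd\rangle
+\sum_{E\setminus F}c\,\overline d-\sum_{F\setminus E}c\,\overline d .
$$
By \eqref{eq:biorth} and part i), the first term has modulus at most
$(1+\varepsilon)\|U_{\tp}c\|\,\|U_\psi d\|$. Off $F$ we have
$|d|\le n^{-1/2}\|d\|_{2,\infty}$, and off $E$ we have
$|c|\le n^{-1/2}\|c\|_{2,\infty}$. So each of the two sums has modulus at most
$$
\|c\|_{2,\infty}\|d\|_{2,\infty}\le(1+\varepsilon)\|U_{\tp}c\|\,\|U_\psi d\| ,
$$
by \eqref{eq:duallower} and part i). The vectors $U_\psi d$ are dense in
$\ell_2(\Gamma)$, so \eqref{eq:biorth} yields
$\|U_{\tp}(\chi_Ec)\|\le3(1+\varepsilon)\|U_{\tp}c\|$.
\end{proof}

\begin{proof}[Proof of Theorem B, iii.]
The function $k_\psi=\delta_\id+\delta\sum_m\widehat{K_m}$ is nonnegative. Since
$\wk{K_m}\le\wk{W_m}\le2^{-m}$, monotone convergence gives
$$
\big\|k_\psi*|v|\big\|_{2,\infty}
\le\|v\|_2+\delta\sum_m\big\|K_m|v|\big\|_{2,\infty}\le(1+\delta)\|v\|_2 .
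$$
Finally, parts i) and ii) show that both brackets violate \eqref{eq:R} and
\eqref{eq:F}. So neither orbit is a Riesz basis or a frame.
\end{proof}

\begin{proof}[Proof of Corollary C]
Theorem A shows that a) implies b). That a) implies c) is Cowling's theorem. It
also follows from Lemma \ref{lem:transfer} with $D=\ell_0(\Gamma)$ and
$L_g=\lambda(g)$, since $J$ interchanges left and right convolutions. Clearly c)
implies d). If $\Gamma$ is nonamenable, Theorem B contradicts both b) and d).
\end{proof}

\begin{rem}
Theorem B is sharp in two respects. The constant $1+\varepsilon$ cannot be replaced
by $1$, since quasi-greediness with constant $1$ forces orthogonality \cite{GW14}.
Also, $[\tp,\tp]$ is bounded on $\ell_2$, so the exponent $p=2$ cannot be allowed
in the definition of a localized vector.
\end{rem}

\begin{rem}
Intermediate Lorentz norms do not restore Theorem A. For $1<r<2$, let
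$\|c\|_{2,r}=\big(\sum_nn^{r/2-1}(c_n^*)^r\big)^{1/r}$. If $y=W_mv$ with
$\|v\|_2=1$, then
$$
\sum_nn^{r'/2-1}(y_n^*)^{r'}\le\|y\|_{2,\infty}^{r'-2}\|y\|_2^2\le2^{-m(r'-2)} .
$$
H\"older's inequality gives $\|W_m^*c\|_2\le2^{-m(1-2/r')}\|c\|_{2,r}$. So the
vector $\psi$ of Theorem B satisfies
$\|c\|_2\le\|U_\psi c\|\le C_r\|c\|_{2,r}$ for every $r<2$. In this scale, the
$\ell_2$ upper bound required in \cite{BHP15} cannot be relaxed on any
nonamenable group.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Left action of a discrete subgroup}

Let $\Gamma$ be a countable discrete subgroup of a locally compact group $\G$,
acting on $L^2(\G)$ by left translations. If $\psi$ has compact support, then
$k_\psi$ is finitely supported and Theorem A applies, whatever $\Gamma$ is. If
$\Gamma$ is amenable, Theorem A applies to every $\psi\ne0$. This covers the
lattices of the Heisenberg group.

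Suppose instead that $\Gamma$ is nonamenable, as for $SL_2(\Z)\subset SL_2(\R)$.
Choose a relatively compact open neighborhood $O$ of the identity whose
$\Gamma$-translates are pairwise disjoint, and a unit vector $\varphi$ supported in
$O$. Then $U_\varphi$ is an isometry from $\ell_2(\Gamma)$ into $L^2(\G)$ that
intertwines $\lambda$ with the translations. It carries the orbits of Theorem B to
quasi-greedy systems of translates in $L^2(\G)$ that are not frames for their
spans. Thus the theorem of Nielsen and \v{S}iki\'c \cite{NS08} on a single
generator extends to the pair $(\G,\Gamma)$ if and only if $\Gamma$ is amenable.

\subsection{Tiling actions}

Let $T$ be the unitary representation associated with a quasi-invariant action
$\sigma$ of $\Gamma$ on a measure space, and suppose that the sets
$\sigma_\gamma(C)$ tile that space. This is the setting of
\cite[Theorem B]{BHP15}. Let $w(\gamma)$ be the $L^2$ norm of $\psi$ on
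$\sigma_\gamma(C)$. Since $T(\gamma)$ maps $L^2(\sigma_h(C))$ isometrically onto
$L^2(\sigma_{\gamma h}(C))$, we have
$$
|k_\psi(\gamma)|\le\sum_hw(h)\,w(\gamma^{-1}h),\qquad\text{and so}\qquad
\|k_\psi\|_1\le\|w\|_1^2 .
$$
Hence every $\psi$ in the amalgam space $\{w\in\ell_1(\Gamma)\}$ is localized, and
Theorem A applies to it for any group $\Gamma$.

\subsection{Projective representations and several generators}

\begin{cor}
Let $T$ be a projective unitary representation of a countable amenable group, and
let $\psi_1,\dots,\psi_r$ be unit vectors. If the family
$\{T(\gamma)\psi_i\}_{\gamma,i}$ is quasi-greedy, then it is a Riesz sequence.
\end{cor}

\begin{proof}
Write $T(g)T(h)=\kappa(g,h)T(gh)$ with $|\kappa|=1$, and let $U$ be the synthesis
map of the family. Lemma \ref{lem:woj} gives both weak bounds. For the upper Riesz
bound, apply Lemma \ref{lem:transfer} with $D=\Hil$ and $L_g=T(g)$ to each of the
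maps $S_i\varphi(\gamma)=\langle\varphi,T(\gamma)\psi_i\rangle$, and sum over $i$.

For the lower bound, let $D=\ell_0(\Gamma\times\{1,\dots,r\})$ with the norm
$\|Uc\|$, and let $L_g\delta_{(h,i)}=\kappa(g,h)\delta_{(gh,i)}$. Then
$UL_g=T(g)U$, so $L_g$ is an isometry. Apply Lemma \ref{lem:transfer} to each of
the maps $S_ic=c(\cdot,i)$, and sum over $i$.
\end{proof}

In particular, a quasi-greedy Gabor system with finitely many unit windows over any
lattice in $\R^{2d}$ is a Riesz sequence, whether or not its time-frequency shifts
commute. Gabor systems coming from abelian representations were treated in
\cite{Nielsen15}.

\subsection{Unimodular coefficients}

One may ask whether the lower bound in Theorem A ii) can be tested only on
sequences with $|c|=\chi_E$, as the upper bound can. This fails already for
$\Gamma=S_3$, generated by a rotation $r$ and a reflection $s$. With
$\zeta=e^{2\pi i/3}$, the functions
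$$
f(r^j)=\alpha\zeta^j+2\beta\zeta^{-j},\qquad
f(r^js)=2\alpha\zeta^j+\beta\zeta^{-j},\qquad\alpha,\beta\in\C,
$$
form a left invariant space $\mathcal N$. No nonzero $f\in\mathcal N$ has constant
modulus on its support. This is clear if $\alpha\beta=0$. Otherwise $|f|$ is
nonconstant on both cosets of $\langle r\rangle$, so it would have to vanish
somewhere on each. That requires both $|\alpha|=2|\beta|$ and $|\beta|=2|\alpha|$.

Let $\psi$ be the orthogonal projection of $\delta_\id$ onto $\mathcal N^\perp$.
For the representation $\lambda$, the map $U_\psi$ is then the projection onto
$\mathcal N^\perp$. By compactness, there is $a>0$ such that
$a|E|^{1/2}\le\|U_\psi c\|\le|E|^{1/2}$ whenever $|c|=\chi_E$. Nevertheless, the
orbit is linearly dependent.

\end{document}
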